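# Constrained Coherent States and Brownian Multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wiener measure makes the coherent state path integral well defined. Ashworth argued formally that three ways of adding first class constraints to it agree when the phase space is a product of gauge and physical variables. We treat Kähler phase spaces with no such splitting, and give proofs. Let the phase space variables and the Lagrange multipliers have diffusion constants $\nu$ and $\kappa$, both tending to infinity. For first class constraints with discrete spectrum, which need not form a Lie algebra, the integral converges to the Dirac propagator if and only if $\kappa/\nu\to0$. On a compact phase space we also find the limit for every other ratio. The integral over the classical constraint surface needs an explicit counterterm, without which it loses states.

## 1 Introduction

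Coherent states entered physics as the most nearly classical states of an oscillator, and they have since become a means of defining quantization itself. Daubechies and Klauder [1] proved that a phase space path integral, regularized by Brownian motion, converges to the quantum propagator as the diffusion constant $\nu$ tends to infinity. Versions for Kähler phase spaces are in [2, 3], and Klauder and Whiting [4] added auxiliary variables.

Ashworth [5] brought first class constraints into this scheme in three ways. One can confine the paths to the constraint surface, let the Lagrange multipliers diffuse along with the other variables, or impose the constraints on the states as Dirac does. He argued that all three give the reduced phase space path integral. The argument is formal. It assumes that the constraints are momenta in a single chart and that the metric is a product, and it leaves open whether the agreement holds more generally.

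Later work took other routes. Klauder [6, 7] obtained the projection on physical states from specially designed, in general complex, measures for the multipliers. Klauder and Shabanov [8] treated compact groups acting linearly on a flat phase space, and argued that drift terms must be added to the Wiener measure. Anastopoulos [9] reduced the integral on the constraint surface under the assumption that its measure factorizes. Hall and Kirwin [10] and Ma and Zhang [11] showed that the volume of the gauge orbits controls the difference between the Dirac and reduced inner products. Noise has also been proposed as a way to enforce a Gauss law in quantum simulators [12]. To our knowledge, the joint limit of diffusing phase space variables and diffusing multipliers has not been determined.

In this paper we determine it. Give the multipliers their own diffusion constant $\kappa$, let $K$ be the resulting path integral, and let $P$ project on the physical states. As $\nu,\kappa\to\infty$,

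$$
K\longrightarrow
\begin{cases}
e^{-iTH}P, & \kappa/\nu\to0,\\
\text{a strict contraction } K_c, & \kappa/\nu\to c\in(0,\infty),\\
0, & \kappa/\nu\to\infty .
\end{cases}
\tag{1.1}
$$

The first line and its converse (Theorem 2) hold on compact and noncompact phase spaces. They need no drift terms, no gauge fixing and no gauge group. The other two lines (Theorem 3) are proved for compact phase spaces. The choice $\kappa=\nu$ made in [5] falls on the second line, and in general no normalization repairs it. We first treat the constraint surface (Theorem 1), where we find that classical and quantum constraints can give state spaces of different dimension.

## 2 Coherent State Path Integral

We set $\hbar=1$. Inner products are antilinear in the first argument, and $C$ denotes constants independent of $\nu$ and $\kappa$.

The phase space is a connected complete Kähler manifold $M$ of real dimension $2n$, with symplectic form $\omega$ and metric $g$. It carries a holomorphic Hermitian line bundle $L$, whose connection is locally $\nabla=d-i\alpha$ with $d\alpha=\omega$. On $\mathcal L=L^2(M,L)$ define

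$$
D=\tfrac12(\nabla^*\nabla-n)=\bar\partial^*\bar\partial . \tag{2.1}
$$

The Hilbert space $\mathcal H=\ker D$ consists of the square integrable holomorphic sections. Let $\Pi$ be its projection and $Q=1-\Pi$. The coherent states are $|x\rangle=\Pi(\cdot,x)$, so that $\Pi=\int|x\rangle\langle x|\,dx$. The operator with lower symbol $f$ is $\Pi f\Pi$. We assume a gap,

$$
D\ge\delta Q,\qquad\delta>0 . \tag{2.2}
$$

This holds for every compact $M$ and for flat phase space.

For a real continuous function $V(t,x)$, let $U(t'',t')$ be the operator with kernel

$$
e^{n\nu(t''-t')/2}\int\exp\Big\{i\int\alpha-i\int_{t'}^{t''}V(t,x_t)\,dt\Big\}\,d\mu_W^\nu(x). \tag{2.3}
$$

Here $\mu_W^\nu$ is the Wiener measure with generator $\frac\nu2\Delta$, pinned at both ends, and its total mass is the heat kernel. The factor $e^{i\int\alpha}$ means Stratonovich parallel transport.

For bounded $V$, the Feynman–Kac–Itô formula [13] and the Dyson series show that $u(t)=U(t,0)f$ solves $\dot u=-(\nu D+iV)u$. Therefore

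$$
\|u(t_2)\|^2+2\nu\int_{t_1}^{t_2}\|D^{1/2}u\|^2dt\le\|u(t_1)\|^2, \tag{2.4}
$$

$$
\frac{d}{dt}\langle y,u\rangle=-\nu\langle Dy,u\rangle-i\langle Vy,u\rangle \tag{2.5}
$$

for every $y$ in the domain of $D$ with $\sup_t|V(t,\cdot)y|$ square integrable.

Both relations remain true for unbounded $V$. To see this, cut $V$ off at $\pm R$. The integrand in (2.3) has modulus one, so as $R\to\infty$ the solutions converge in $\mathcal L$ by dominated convergence, with majorant $e^{n\nu t/2}e^{\nu t\Delta/2}|f|$. The integrated form of (2.5) passes to the limit, and (2.4) follows by lower semicontinuity. In particular $U$ is a contraction.

Let $\psi(t)$ be a piecewise $C^1$ path in a finite dimensional space of test vectors $y\in\mathcal H$. By (2.5),

$$
\frac d{dt}\langle\psi,u\rangle=\langle\dot\psi+i\Pi V\psi,u\rangle-i\langle QV\psi,Qu\rangle .
$$

By (2.2) and (2.4), $\int\|Qu\|^2dt\le\|f\|^2/2\nu\delta$. Since $f$ is arbitrary,

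$$
\|U(t,0)^*\psi(t)-\psi(0)\|\le\eta,\qquad
\eta=\int_0^t\|\dot\psi+i\Pi V\psi\|\,dt'+\Big(\frac1{2\nu\delta}\int_0^t\|QV\psi\|^2dt'\Big)^{1/2}. \tag{2.6}
$$

If $\psi(0)$ and $\psi(t)$ are unit vectors, expanding the square also gives $\|U(t,0)\psi(0)-\psi(t)\|^2\le2\eta$.

For compact $M$ and $V=h(x)$ this recovers the known formula

$$
e^{-T(\nu D+ih)}\longrightarrow e^{-iT\Pi h\Pi}\,\Pi\qquad\text{in norm}. \tag{2.7}
$$

On $\mathcal H$ one takes $\psi=e^{-it\Pi h\Pi}v$. On its complement one uses Duhamel's bound $\|U(t,0)Q\|\le e^{-\nu\delta t}+t\max|h|$ at $t=\nu^{-1/2}$. The argument uses only that $D\ge0$ has a gap and a finite dimensional kernel.

## 3 Classical Constraints

We begin with paths confined to the constraint surface. In this section $M$ is compact. A compact connected group $G$ of dimension $N$ acts on $M$ and $L$, preserving all structures, with vector fields $X_a$ and moment map $J_a$. We assume that $G$ acts freely on the nonempty surface $\Sigma=\{J=0\}$ and that $h$ is invariant.

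The reduced phase space $B=\Sigma/G$ is a connected compact Kähler manifold of real dimension $2m=2(n-N)$. The map $\pi:\Sigma\to B$ is a Riemannian submersion, and $L|_\Sigma$ with its connection is pulled back from a bundle $L_B$. Guillemin and Sternberg [14] proved that the space $\mathcal H_0$ of invariant vectors in $\mathcal H$ has the same dimension as the space of holomorphic sections of $L_B$. The reduced phase space path integral is $e^{-T(\nu D_B+ih)}$, where $D_B$ is the operator (2.1) on $B$.

Following [5], we run the Brownian motion in the metric induced on $\Sigma$ and integrate over the gauge orbits. That is, we take (2.3) on $\Sigma$, with $m$ in place of $n$ and $V=h$, and restrict it to invariant sections. Call the result $K_\Sigma$.

Let $\mathcal A(z)$ be the volume of the orbit over $z\in B$. It is a constant multiple of $(\det g_{ab})^{1/2}$, where $g_{ab}=g(X_a,X_b)$. Invariant sections have the form $\pi^*f$, and the map $S\pi^*f=\sqrt{\mathcal A}\,f$ is unitary onto $L^2(B,L_B)$. With $f_1=\sqrt{\mathcal A}\,f$, an integration by parts gives

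$$
\frac12\int_\Sigma|\nabla\pi^*f|^2=\frac12\int_B|\nabla f|^2\mathcal A=\int_B\Big(\frac12|\nabla f_1|^2+W|f_1|^2\Big),\qquad W=\frac{\Delta_B\sqrt{\mathcal A}}{2\sqrt{\mathcal A}} . \tag{3.1}
$$

This potential is familiar from the reduction of Laplacians [11]. Here it is multiplied by $\nu$:

$$
SK_\Sigma S^{-1}=\exp\big\{-T\big(\nu(D_B+W)+ih\big)\big\}. \tag{3.2}
$$

Inserting the factor $\exp(\nu\int W\,dt)$ in the path integral removes it exactly.

Suppose that we do not insert this factor. Let $e_0$ be the lowest eigenvalue of $D_B+W$, with eigenspace $\mathcal G$ and projection $P_{\mathcal G}$. Applying (2.7) to $D_B+W-e_0$ gives

$$
e^{\nu Te_0}SK_\Sigma S^{-1}\longrightarrow e^{-iTP_{\mathcal G}hP_{\mathcal G}}P_{\mathcal G}. \tag{3.3}
$$

So whatever the normalization, a nonzero limit has rank $\dim\mathcal G$. The sensitivity of such ground spaces to the geometry was stressed in [15].

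Since $\int W\sqrt{\mathcal A}=0$, the function $W$ is constant only if it vanishes, and then $\mathcal A$ is constant. To count the states when it is not, replace $(\omega,g,L)$ by $(k\omega,kg,L^k)$ with $k$ large. Then $D_B+W$ becomes $(\Box_k+W)/k$, where $\Box_k=\bar\partial^*\bar\partial$ acts on $L_B^k$ in the original metric. We use three standard facts [16]:

- The nonzero spectrum of $\Box_k$ lies above $k-C$.
- The projection $\Pi_k$ on its kernel satisfies $\Pi_k(z,z)=(k/2\pi)^m(1+O(1/k))$ uniformly.
- Normalized coherent states concentrate at their centers.

Put $W_0=W-\min W$. A coherent state centered at a zero of $W_0$ shows that the lowest eigenvalue $e_k\ge0$ of $\Box_k+W_0$ tends to zero. A unit vector $f\in\mathcal G$ satisfies $\|f-\Pi_kf\|^2\le e_k/(k-C)$ and $\langle f,W_0f\rangle\le e_k$. Hence $\Pi_k$ is injective on $\mathcal G$, and on its image $\langle f,W_0f\rangle\le\epsilon_k\|f\|^2$ with $\epsilon_k\to0$.

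Take an orthonormal basis $f_i$ of this image. It satisfies $\sum_i|f_i(z)|^2\le\Pi_k(z,z)$, so for any $r>0$,

$$
\dim\mathcal G=\sum_i\int_B|f_i|^2\le\int_{\{W_0\le r\}}\Pi_k(z,z)\,dz+\frac{\epsilon_k}{r}\dim\mathcal G .
$$

We divide by $\dim\mathcal H_0=\int_B\Pi_k(z,z)\,dz$, let $k\to\infty$, and then let $r\to0$. This proves the following.

**Theorem 1.** *With the counterterm $\exp(\nu\int W\,dt)$, the path integral on $\Sigma$ is unitarily equivalent to the reduced phase space path integral at every $\nu$. If the orbit volume is constant, the counterterm is trivial. If it is not constant and the counterterm is omitted, the limit (3.3) has too few states:*

$$
\limsup_{k\to\infty}\frac{\dim\mathcal G}{\dim\mathcal H_0}\le\frac{\operatorname{vol}\{W=\min W\}}{\operatorname{vol}B}<1 . \tag{3.4}
$$

For a real analytic metric the bound in (3.4) is zero, so almost all states are lost.

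## 4 Quantum Constraints

We now let the multipliers diffuse and compare the result with Dirac quantization. The phase space is again any $M$ as in Section 2, and no group is assumed.

Let $h,\phi_1,\dots,\phi_N$ be smooth real functions, possibly unbounded, with at least one $\phi_a$ nonconstant. Let $\mathcal D$ consist of the $v\in\mathcal H$ for which $hv$ and all $\phi_av$ are square integrable. On $\mathcal D$ put $H=\Pi h$ and $\Phi_a=\Pi\phi_a$. Let $\mathcal D_0$ be the common kernel of the $\Phi_a$ in $\mathcal D$. Its closure is the physical space $\mathcal H_0$, with projection $P$. We make two assumptions.

**(A)** The constraints are first class. We take this to mean that $\mathcal H_0\ne0$, that $H\mathcal D_0\subset\mathcal H_0$, and that $H$ is essentially self-adjoint on $\mathcal D_0$ as an operator in $\mathcal H_0$.

**(B)** The constraints have discrete spectrum. We take this to mean that the finite dimensional subspaces of $\mathcal D$ invariant under all $\Phi_a$ span a dense subspace of $\mathcal H$.

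For compact $M$, (B) is automatic. If $\mathcal H_0\neq0$, then (A) follows from $[\Phi_a,H]=\sum_bC_{ab}\Phi_b$ with arbitrary operators $C_{ab}$. Every Hermitian operator on $\mathcal H$ then has a smooth real lower symbol [17], so structure functions and singular constraint surfaces are included.

On flat phase space, (B) holds for the generators of any compact subgroup of $U(n)$ and any polynomial $h$, because they preserve polynomials of bounded degree. This covers the Gauss law of matrix models, provided the invariant Hamiltonian is essentially self-adjoint on $\mathcal D_0$.

Let $b$ be a standard Brownian bridge in $\mathbb R^N$ with $b_0=b_T=0$. We put $\lambda=\sqrt\kappa\,b$ and $V=h+\lambda(t)\cdot\phi$ in (2.3), and define $K=\mathbb E\,U(T,0)$. Its kernel is the extended phase space path integral

$$
K(x'',x')=e^{n\nu T/2}\int\exp\Big\{i\int\alpha-i\int_0^T(h+\lambda^a\phi_a)\,dt\Big\}\,d\mu_W^\nu(x)\,d\mu_W^\kappa(\lambda), \tag{4.1}
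$$

where $\mu_W^\kappa$ is normalized to one. All limits below have $\nu,\kappa\to\infty$.

We first dispose of the end points. Suppose $\kappa=O(\nu)$, and fix $b$ and $r>0$. On the interval $[0,r/\nu]$, rescaling time turns (2.3) into the integral with $\nu=1$ and potential $\nu^{-1}V(t/\nu,x)$. This potential tends to zero locally uniformly, and the heat kernel is square integrable in each variable. Dominated convergence therefore gives

$$
U(r/\nu,0)(\cdot,x')\to e^{-rD}(\cdot,x'),\qquad U(r/\nu,0)|x'\rangle\to|x'\rangle
$$

in $\mathcal L$, with bounds independent of $b$. By (2.2), the two limits approach each other as $r\to\infty$. The same holds at the other end point, and the evolution in between is a contraction. Hence

$$
K(x'',x')-\langle x''|K|x'\rangle\to0\qquad\text{if }\kappa=O(\nu). \tag{4.2}
$$

Now consider the physical states. Let $v\in\mathcal H_0$ lie in the domain of the closure of $H$, and put $\psi(t)=e^{-itH}v$. Sample $\psi$ on a fine partition, approximate the samples in the graph norm by vectors of $\mathcal D_0$, and interpolate linearly. This gives a path $\psi_\epsilon$ in $\mathcal D_0$ whose end points are within $\epsilon$ of those of $\psi$, and for which $\int\|\dot\psi_\epsilon+iH\psi_\epsilon\|\,dt\le\epsilon$.

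We have $\Pi V\psi_\epsilon=H\psi_\epsilon$ and $\mathbb E|\lambda(t)|^2\le N\kappa t$. Averaging (2.6) gives

$$
\|K^*\psi(T)-v\|\le3\epsilon+C_\epsilon\sqrt{(1+\kappa)/\nu}.
$$

Since $K$ is a contraction and such $v$ are dense,

$$
Kv\to e^{-iTH}v\qquad\text{for all }v\in\mathcal H_0,\text{ if }\kappa/\nu\to0 . \tag{4.3}
$$

For the remaining steps it helps to make the multiplier process stationary. Put

$$
\tau(s)=\frac{T}{1+e^{-2s}},\qquad\sigma(s)=\frac{\sqrt T}{2\cosh s},\qquad b_{\tau(s)}=\sigma(s)\,\xi_s,\qquad s\in\mathbb R . \tag{4.4}
$$

The components of $\xi_s$ have covariance $e^{-|s-s'|}$. Thus $\xi_s$ is the stationary Ornstein–Uhlenbeck process. Its invariant measure is the standard Gaussian $\gamma$, and its generator is $-\mathcal N$, where $\mathcal N=-\Delta_\xi+\xi\cdot\nabla_\xi$ is the number operator. We note that

$$
\tau'=2\sigma^2,\qquad\beta:=\sqrt\kappa\,\sigma\tau'=2\sqrt\kappa\,\sigma^3,\qquad|\beta'|\le3\beta .
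$$

Define $w(s,\xi)=\mathbb E[\,U(\tau(s),0)f\mid\xi_s=\xi\,]$. We regard $w(s)$ as a vector in $L^2(\gamma;\mathcal L)$, and vectors of $\mathcal L$ as constant functions of $\xi$. Then $w(s)\to f$ as $s\to-\infty$, and $\mathbb E\,w(s)\to Kf$ weakly as $s\to\infty$.

The process $\xi_s$ is reversible. So $w$ is given by a Feynman–Kac formula like (2.3), with $\nu D$ replaced by $\mathcal N+\nu\tau'D$ and $V$ by $\tau'h+\beta\,\xi\cdot\phi$. The cutoff argument of Section 2 applies to it. It shows that $\|w(s)\|$ is nonincreasing, that $\|Kf\|\le\|w(s)\|$, and that

$$
2\int\Lambda\,ds\le\|f\|^2-\|Kf\|^2,\qquad\Lambda=\|\mathcal N^{1/2}w\|^2+\nu\tau'\|D^{1/2}w\|^2, \tag{4.5}
$$

$$
\frac d{ds}\langle Y,w\rangle=-\langle(\mathcal N+\nu\tau'D)Y,w\rangle-i\langle(\tau'h+\beta\,\xi\cdot\phi)Y,w\rangle . \tag{4.6}
$$

Here $Y$ is any polynomial in $\xi$ with coefficients in the domains of $D$, $h$ and the $\phi_a$.

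We turn to the unphysical states, assuming only $\kappa=O(\nu)$. By (B), the space $\mathcal H\ominus\mathcal H_0$ is densely spanned by finite dimensional invariant spaces $F\subset\mathcal D$ on which $\sum_a\Phi_a^2$ is strictly positive. Let $v\in F$ be a unit vector, and let $\psi(t)\in F$ solve $\dot\psi=-i\lambda\cdot\Phi\,\psi$ with $\psi(0)=v$.

Put $w^0(s,\xi)=\mathbb E[\psi(\tau(s))\mid\xi_s=\xi]$. This function obeys (4.5) and (4.6) with $D=0$, $h=0$ and $\Phi$ in place of $\phi$. We claim that for each fixed $s_1$,

$$
\|w^0(s_1)\|\to0\qquad\text{as }\kappa\to\infty . \tag{4.7}
$$

The proof uses a cross term of the kind employed in hypocoercivity [18]. Let $m_0=\mathbb E\,w^0$, $m_a=\mathbb E\,\xi_aw^0$ and $w^\perp=w^0-m_0$. Then $\|m_a\|\le\|w^\perp\|$. Since $\mathcal N\ge1$ on functions of mean zero, (4.5) gives $\int\|w^\perp\|^2ds\le\frac12$. Testing (4.6) with polynomials of degree zero and one gives

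$$
m_0'=-i\beta\sum_a\Phi_am_a,\qquad m_a'=-m_a-i\beta\,\Phi_am_0+O(\beta\|w^\perp\|).
$$

The quantity $Z=\operatorname{Im}\sum_a\langle\Phi_am_0,m_a\rangle$ is bounded by $C\|w^\perp\|$. Wherever $\beta\ge1$, these equations and $|\beta'|\le3\beta$ imply

$$
\sum_a\|\Phi_am_0\|^2\le-(Z/\beta)'+C\|w^\perp\| .
$$

The left side is at least a positive constant times $\|m_0\|^2$. Fix a length $\ell$. For large $\kappa$ we have $\beta\ge1$ on $[s_1-\ell,s_1]$, and integration gives

$$
\ell\,\|w^0(s_1)\|^2\le\int_{s_1-\ell}^{s_1}\big(\|m_0\|^2+\|w^\perp\|^2\big)\,ds\le C(1+\sqrt\ell).
$$

Here $C$ does not depend on $\ell$. Since $\ell$ is arbitrary, (4.7) follows.

Next apply (2.6) to the same $\psi$ on $[0,t_1]$, where $t_1=\tau(s_1)$. Since $\dot\psi+i\Pi V\psi=iH\psi$,

$$
\mathbb E\,\eta\le C\Big(t_1+\sqrt{(t_1+\kappa t_1^2)/\nu}\Big).
$$

With $f=v$, Jensen's inequality gives $\|w(s_1)-w^0(s_1)\|^2\le2\,\mathbb E\,\eta$. Together with (4.7), this shows that $\limsup\|Kv\|\le C\sqrt{t_1}$. Letting $t_1\to0$ and using density, we find

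$$
Kv\to0\qquad\text{for all }v\in\mathcal H\ominus\mathcal H_0,\text{ if }\kappa=O(\nu). \tag{4.8}
$$

It remains to show that faster multipliers damage every physical state. Suppose that $\kappa/\nu\ge c_0>0$, and that $\|Kv\|\to1$ along some sequence for a unit vector $v\in\mathcal D_0$. We take $f=v$ and derive a contradiction.

By (4.5), $\epsilon=\int\Lambda\,ds$ tends to zero. Put $A=1+\nu\tau'$. A function $Y=\sum_a\xi_ay_a$ with $y_a\in Q\mathcal L$ is orthogonal to the kernels of both $\mathcal N$ and $D$. For such a function,

$$
|\langle Y,w\rangle|\le C\|Y\|\sqrt{\Lambda/A}. \tag{4.9}
$$

Fix $s_0<0$ and let $\rho=c_0\sigma(s_0)^4$. The function

$$
\frac{\beta^2}{A}=\frac{4\kappa\sigma^6}{1+2\nu\sigma^2}
$$

increases from zero on $s<0$, and for large $\nu$ it is at least $\rho$ at $s_0$. Let $s_*\le s_0$ be the point where it equals $\rho$. Its ratio to $\sigma^4$ is also increasing, and $\sigma(s)\le2e^{s-s_*}\sigma(s_*)$ for $s\le s_*$. Hence

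$$
\int_{-\infty}^{s_*}\frac{\beta^2}A\,ds\le4\rho,\qquad\frac{\beta^2}A\ge e^{-6}\rho\quad\text{on }[s_*-1,s_*]. \tag{4.10}
$$

Take $Y=v$ in (4.6). Because $\phi_av\in Q\mathcal L$, we may apply (4.9) to the constraint term. For $s\le s_*$ this gives

$$
|\langle v,w\rangle-1|\le\|hv\|\,\tau(s_0)+C\sqrt{\rho\epsilon}.
$$

Since $\|w\|\le1$, it follows that

$$
\|w(s)-v\|^2\le2\|hv\|\,\tau(s_0)+o(1)\qquad\text{uniformly for }s\le s_* . \tag{4.11}
$$

Choose an index $a$ for which $\phi_a$ is not constant. The holomorphic section $v$ is nonzero on a dense set, so $\bar\partial(\phi_av)=(\bar\partial\phi_a)v\ne0$. There is therefore a smooth compactly supported $(0,1)$-form $\zeta$ such that $y=\bar\partial^*\zeta$ satisfies $\langle\phi_ay,v\rangle=1$. Both $y$ and $Dy$ lie in $Q\mathcal L$.

Take $Y=\xi_ay$ in (4.6), with no sum over $a$. Multiply by $\chi(s-s_*)/\beta(s)$ and integrate, where $\chi\ge0$ is smooth, is supported in $[-1,0]$, and has integral one. We estimate the terms as follows.

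- The derivative term, after integration by parts, and the terms with $\mathcal N$ and $D$ are bounded by $C\int_{s_*-1}^{s_*}\sqrt{\Lambda A}\,\beta^{-1}ds$, by (4.9). By (4.10) this is at most $C\sqrt{\epsilon/\rho}$, which tends to zero.
- The term with $h$ carries the factor $\tau'/\beta=1/(\sqrt\kappa\,\sigma)$. This tends to zero, because $4\kappa\sigma^6\ge e^{-6}\rho$ on the interval.

The remaining term must also tend to zero:

$$
\int\chi(s-s_*)\,\langle(\xi\cdot\phi)Y,w\rangle\,ds\to0 .
$$

But $\langle(\xi\cdot\phi)Y,v\rangle=\langle\phi_ay,v\rangle=1$. By (4.11) the integral differs from one by at most $C\sqrt{\tau(s_0)}+o(1)$, with $C$ independent of $s_0$. For $s_0$ sufficiently negative this is a contradiction.

Combining this with (4.2), (4.3) and (4.8), and passing to subsequences for the converse, we obtain our main result.

**Theorem 2.** *Assume (A) and (B), and let $\nu,\kappa\to\infty$. Then $K\to e^{-iTH}P$ strongly on $\mathcal H$ if and only if $\kappa/\nu\to0$. In that case, for all end points,*

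$$
K(x'',x')\longrightarrow\langle x''|e^{-iTH}P|x'\rangle . \tag{4.12}
$$

*If instead $\liminf\kappa/\nu>0$, then $\limsup\|Kv\|<\|v\|$ for every nonzero $v\in\mathcal D_0$.*

## 5 Fast Multipliers

We now find the limit when $\kappa/\nu$ does not tend to zero. In this section $M$ is compact and (A) holds, so $\mathcal H$ is finite dimensional.

Suppose first that $\kappa/\nu\to\infty$. For almost every path $b$, the function $b_{T/2}\cdot\phi$ is nonconstant. Fix such a path and put $R=Q(b_{T/2}\cdot\phi)\Pi$. The range of $R$ consists of smooth sections. As in Section 4, $R$ is injective on $\mathcal H$, because a nonconstant real function times a nonzero holomorphic section is not holomorphic.

By continuity of $b$, there are $c_1>0$ and a closed interval $I\subset(0,T)$ around $T/2$, both independent of $\nu$ and $\kappa$, such that

$$
\operatorname{Re}\langle Rv,(b_t\cdot\phi)v\rangle\ge c_1\|v\|^2\qquad\text{for }v\in\mathcal H,\ t\in I .
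$$

Let $u$ evolve on $I$ from any unit vector, and put $Z=\operatorname{Im}\langle Ru,u\rangle$. From (2.5) and $\|\Pi\dot u\|\le C\sqrt\kappa$ we get

$$
c_1\sqrt\kappa\,\|\Pi u\|^2\le-\dot Z+C+C(\sqrt\kappa+\nu)\|Qu\| .
$$

Integrating, and using $\int\|Qu\|^2dt\le1/2\nu\delta$, we find

$$
\int_I\|u\|^2dt\le C\big(\kappa^{-1/2}+\nu^{-1/2}+\sqrt{\nu/\kappa}\big)\to0 .
$$

Since $\|u\|$ is nonincreasing, the norm of the evolution across $I$ tends to zero. The kernels for the first and last time intervals of length $1/\nu$ are bounded by a fixed heat kernel. Dominated convergence in $b$ then gives $K(x'',x')\to0$.

Suppose next that $\kappa/\nu\to c\in(0,\infty)$. The bridge is symmetric in time, so $K^*$ is the same integral with $h$ and $\phi$ changed in sign. Thus (4.8) holds for both $K$ and $K^*$, and only $PKP$ remains to be found. We find it by eliminating the components outside $\mathcal H$ to second order, in the spirit of [19].

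Define the nonnegative operator

$$
\Gamma(\xi)=\Pi(\xi\cdot\phi)\,D^{-1}Q\,(\xi\cdot\phi)\Pi=\sum_{a,b}\xi_a\xi_b\Gamma_{ab}, \tag{5.1}
$$

and the closed subspace

$$
\mathcal V=\{z\in H^1(\gamma;\mathcal H):(\xi\cdot\Phi)\,z(\xi)=0\ \text{almost everywhere}\}
$$

of the Gaussian Sobolev space. Multiplication by $\xi_a=\partial_a+\partial_a^*$ is bounded from $H^1(\gamma)$ to $L^2(\gamma)$.

Let $w_\nu$ be the function $w$ of Section 4 for a unit vector $f=v\in\mathcal H_0$. By (4.5), the three functions $w_\nu$, $\nabla_\xi w_\nu$ and $r_\nu=\sqrt\nu\,Qw_\nu$ are bounded in $L^2(\tau'ds;L^2(\gamma;\mathcal L))$. Along a subsequence they converge weakly to $w$, $\nabla_\xi w$ and $r$, with $Qw=0$ and $\|w(s)\|\le1$. We pass to the limit in (4.6), as a distribution in $s$, for three kinds of test function.

1. Take $Y$ with values in $\mathcal H$ and divide by $\sqrt\kappa$. Only the last term survives, and it gives $(\xi\cdot\Phi)w=0$. So $w(s)\in\mathcal V$ for almost every $s$.

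2. Take $Y$ with smooth values in $Q\mathcal L$ and divide by $\sqrt\nu$. The limit is $\langle DY,r\rangle+i\sqrt c\,\sigma\langle(\xi\cdot\phi)Y,w\rangle=0$. Hence $r=-i\sqrt c\,\sigma D^{-1}Q(\xi\cdot\phi)w$.

3. Take $Y=z\in\mathcal V$. This is allowed by the density of polynomials in $H^1(\gamma)$, once the term with $\mathcal N$ is written as $\langle\nabla_\xi z,\nabla_\xi w_\nu\rangle$. Since $\Pi(\xi\cdot\phi)z=0$,
$$
\beta\langle(\xi\cdot\phi)z,w_\nu\rangle=\sqrt{\kappa/\nu}\;\sigma\tau'\langle(\xi\cdot\phi)z,r_\nu\rangle .
$$

Substituting the value of $r$ in the third limit gives

$$
\frac d{ds}\langle z,w\rangle+\langle\nabla_\xi z,\nabla_\xi w\rangle+\tau'\big\langle z,(iH+c\,\sigma^2\Gamma(\xi))w\big\rangle=0\qquad\text{for all }z\in\mathcal V . \tag{5.2}
$$

A function in $L^2_{\rm loc}(\mathcal V)$ with derivative in $L^2_{\rm loc}(\mathcal V')$ is continuous in $L^2(\gamma;\mathcal H)$, and the product rule holds for its squared norm [20]. So every solution of (5.2) in $L^2_{\rm loc}(\mathcal V)$ has nonincreasing norm. In particular, it is determined by its limit at $s=-\infty$.

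To identify the boundary values, take a constant $v'\in\mathcal H_0$. For $-\infty<s\le\infty$,

$$
\langle v',w_\nu(s)\rangle=\langle v',v\rangle-i\int_{-\infty}^s\Big(\langle hv',w_\nu\rangle+\sqrt{\kappa/\nu}\;\sigma\langle(\xi\cdot\phi)v',r_\nu\rangle\Big)\tau'\,ds' .
$$

At $s=\infty$ the left side means $\langle v',Kv\rangle$. By weak convergence, the right side converges for every $s$ to a function that is continuous on $[-\infty,\infty]$.

Taking $v'=v$ and using $\|w\|\le1$, we see that $w(s)\to v$ as $s\to-\infty$. Hence $w$ does not depend on the subsequence. Taking $s=\infty$ shows that $PKv$ converges to

$$
K_cv=\lim_{s\to\infty}P\,\mathbb E\,w(s). \tag{5.3}
$$

We set $K_c=0$ on $\mathcal H\ominus\mathcal H_0$. With (4.2) and Theorem 2, this completes the proof of (1.1).

**Theorem 3.** *Let $M$ be compact, assume (A), and let $\nu,\kappa\to\infty$ with $\kappa/\nu\to c$. If $c=\infty$, then $K(x'',x')\to0$. If $0<c<\infty$, then $K(x'',x')\to\langle x''|K_c|x'\rangle$. Here $K_c$ is determined by (5.2) and (5.3) with $w(-\infty)=v$, and $\|K_c\|<1$.*

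When the $\Phi_a$ commute, the kernel of $\xi\cdot\Phi$ equals $\mathcal H_0$ for almost every $\xi$. Then (5.2) is solved by the time ordered Feynman–Kac formula, and

$$
K_c=\mathbb E\;\mathsf T\exp\Big\{-\int_0^T\big(iH+c\,P\Gamma(b_t)P\big)\,dt\Big\}P . \tag{5.4}
$$

One might hope to absorb the damping into a normalization constant. To test this for general constraints, take $z=e^{-i\tau(s)H}v'$ in (5.2), with $v'\in\mathcal H_0$. This gives

$$
\langle v',e^{iTH}K_cv\rangle=\langle v',v\rangle-c\int\tau'\sigma^2\langle\Gamma(\xi)z,w\rangle\,ds .
$$

As $T\to0$, we have $z\to v'$ and $w\to v$ uniformly in $s$. The second limit holds because (5.2) gives $\langle v,w\rangle=1+O(T)$, while $\|w\|\le1$. Since $\int\tau'\sigma^2ds=T^2/6$,

$$
e^{iTH}K_c=P-\frac{c\,T^2}{6}\sum_aP\Gamma_{aa}P+o(T^2). \tag{5.5}
$$

Unless $\sum_aP\Gamma_{aa}P$ is a multiple of $P$, no normalization yields the Dirac propagator for small $T$.

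For a gauge group acting as in Section 3, the operator $\Gamma$ can be computed exactly. On a holomorphic section $v$, the generator belonging to a component $J$ of the moment map is $\hat Jv=Jv+\nabla_{\operatorname{grad}J}v$, and $\hat Jv$ is again holomorphic. Put $\phi=J-\frac12\Delta J$. The Leibniz rule gives

$$
D(Jv)=-\tfrac12(\Delta J)v-\nabla_{\operatorname{grad}J}v=\phi v-\hat Jv .
$$

Projecting with $\Pi$ gives Tuynman's formula [21], which says that $\phi$ is a lower symbol of $\hat J$. We use these symbols in (4.1). Projecting with $Q$ gives $Q\phi v=D(Jv)$. Therefore

$$
\langle v,\Pi\phi D^{-1}Q\phi v\rangle=\|\bar\partial(Jv)\|^2=\tfrac12\langle v,|dJ|^2v\rangle .
$$

The length of $dJ$ equals that of the corresponding vector field. Applying this to $\xi^aJ_a$, we obtain

$$
\Gamma(\xi)=\tfrac12\,\xi^a\xi^b\,\Pi\,g_{ab}\,\Pi . \tag{5.6}
$$

The damping is thus the quantized metric on the gauge orbits.

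Choose the basis of the Lie algebra orthonormal for an invariant inner product, so that $\sum_ag_{aa}$ is an invariant function. Replace $L$ by $L^k$ as before, and take $x\in\Sigma$. Ma and Zhang [11] show that $\langle x|P|x\rangle$ grows as a power of $k$, and that $P|x\rangle$ is $O(k^{-\infty})$ outside any neighborhood of the orbit of $x$. So the expectation of an invariant function in the normalized state $P|x\rangle$ tends to its value at $x$. It follows that if $\sum_ag_{aa}$ is not constant on $\Sigma$, then for all large $k$ the coefficient of $T^2$ in (5.5) is not a multiple of $P$.

As an example, take two spins $j_1=1$ and $j_2=2$, with $h=0$ and the single constraint $J=j_1\cos\vartheta_1+j_2\cos\vartheta_2$. The spheres have squared radii $j_i$, so $g_{11}=\sum_ij_i\sin^2\vartheta_i$. The physical states are $|l,-l\rangle$ with $l=0,\pm1$.

In the spin state $|j,l\rangle$, the density of $\cos\vartheta$ is proportional to $(1+\cos\vartheta)^{j+l}(1-\cos\vartheta)^{j-l}$. A beta integral shows that $\Gamma_{11}$ is diagonal on the physical states, with eigenvalues

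$$
\Gamma_l=\sum_{i=1}^2\frac{j_i\big((j_i+1)^2-l^2\big)}{(j_i+1)(2j_i+3)},\qquad\Gamma_0=\frac{44}{35},\quad\Gamma_{\pm1}=\frac{223}{210}.
$$

At $\kappa=\nu$, equation (5.4) and Mehler's formula give

$$
K_1|l,-l\rangle=\left(\frac{T\sqrt{2\Gamma_l}}{\sinh\big(T\sqrt{2\Gamma_l}\big)}\right)^{1/2}|l,-l\rangle . \tag{5.7}
$$

The Dirac propagator is the identity on these states, and (5.7) is not proportional to it for any $T>0$. With $\kappa=\sqrt\nu$, by contrast, Theorem 2 gives the identity.

## 6 Discussion

The three constructions of [5] are different in general, but each of the two path integrals can be made exact. The integral on the constraint surface gives reduced phase space quantization once the counterterm of Theorem 1 is included. The integral with Brownian multipliers gives Dirac quantization precisely when the multipliers diffuse more slowly than the phase space variables. It uses the same positive measure for every system of constraints, and the Wiener measure on phase space needs no modification.

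For a gauge group, both failures come from the metric $g_{ab}$ on the orbits. Its determinant produces the potential (3.1), and its quantization produces the damping (5.6). In the product model of [5] this metric is constant. The potential then vanishes and $\Gamma$ is a number, which explains why no discrepancy appeared there.

Two questions are not settled here. Assumption (B) excludes constraints with continuous spectrum at zero, for which the physical states are not normalizable and the integral must be rescaled. The momentum constraints of [5] are of this type, although in that model the integral simply factorizes. Also, when $\kappa/\nu\to\infty$ we have shown that the integral vanishes on a compact phase space, but we have not determined whether a divergent normalization recovers a useful limit.
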